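\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\title{Non-uniqueness of stationary measures for self-stabilizing processes by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herrmann and Tugaut proved that a self-stabilizing diffusion in a symmetric double-well potential has at least three stationary measures when the noise is small, and exactly three when the interaction is linear. We give a short elementary proof. The interaction force is a polynomial, and the self-consistency map preserves the pointwise order of polynomials. The forces created by two point masses, one on each side of the bottom of a well, trap a fixed point of this map. Integration by parts then gives the expansion of the moments. The additional hypotheses of the original theorems are not needed.
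\end{abstract}
\medskip

{\bf Key words and phrases:} McKean--Vlasov diffusion; stationary measures; double-well potential; monotone iteration.\par\medskip

{\bf 2020 AMS subject classifications:} primary 60H10; secondary 60J60, 60G10, 60E15.

\section{Introduction}
The purpose of this note is to give a simple explanation of the coexistence of several stationary measures for the equation
\begin{equation}\label{sde}
dX_t=\sqrt{\epsilon}\,dB_t-\big(V'+F'\ast u_t\big)(X_t)\,dt,\qquad u_t=\mathrm{Law}(X_t).
\end{equation}
Here $B$ is a real Brownian motion, $V$ is an even potential with two wells at $\pm a$, and the convex polynomial $F$ pulls the process towards its own law. The equation describes one particle of a large system in mean-field interaction, see \cite{Sz}.

Herrmann and Tugaut \cite{HT} showed that \eqref{sde} always has a symmetric stationary measure, and that for small $\epsilon$ it has two further ones, called \emph{outlying}, close to $\delta_a$ and $\delta_{-a}$. For the latter they assume that
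\begin{equation}\label{cond}
\sum_{p=0}^{2n-2}\frac{|F^{(p+2)}(a)|}{p!}\,a^p<F''(0)+V''(a),\qquad 2n=\deg F,
\end{equation}
and they compute the moments to first order in $\epsilon$. If $F'$ is linear and $V''$ is convex, they prove that there are no other stationary measures for small $\epsilon$. Their tools are Schauder's theorem in a weighted function space, following \cite{BRTV}, and second-order Laplace expansions which are uniform in several parameters.

Other approaches have been found since. Tugaut \cite[Theorem 2.3]{T2} obtains outlying measures without \eqref{cond}, using the free energy and the long-time behavior of \eqref{sde}; see also the account in \cite{DT}. Rates of convergence as $\epsilon\to0$ are studied in \cite{HT2}, again by Laplace expansions. Zhang \cite{Z} combines Lyapunov estimates with Schauder's theorem. Liu, Qu, Yao and Zhi \cite{LQYZ} show that, for cooperative equations, the self-consistency map preserves the stochastic order, and they use this to build connecting orbits. Their measures near the wells come from a local dissipativity condition and Tychonoff's theorem. The last two papers allow much more general equations, but their double-well examples require a strong enough interaction. For a linear interaction the stationary measures were counted by Dawson \cite{D} and Shiino \cite{Sh} in the quartic case, by Tugaut \cite{T1} for a class of polynomial potentials, and by Alecio \cite{Al} for general symmetric double wells.

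We prove all the above results of \cite{HT}, with neither \eqref{cond} nor the convexity of $V''$ (Theorems \ref{thm:lin}, \ref{thm:sym} and \ref{thm:out}). Our contribution is the proof, and its main point is Lemma \ref{lem:barrier}: for small $\epsilon$, the polynomials $F'(\cdot-a/2)$ and $F'(\cdot-2a)$ are a supersolution and a subsolution of the self-consistency equation. An outlying measure is then obtained from a bounded monotone sequence of polynomials. This requires no free energy, no convergence result for \eqref{sde} and no compactness in a space of measures. Of Laplace's method we keep only the fact that a Gibbs measure concentrates near the minima of its potential.

The other ingredients are borrowed. The monotonicity is the one used in \cite{LQYZ}, iteration between a subsolution and a supersolution is classical \cite{Am}, and so are the moment identities of Lemma \ref{lem:ibp}. The upper bound in Theorem \ref{thm:lin} is Alecio's argument \cite[Proposition 2.2]{Al}, with a ratio of hyperbolic sines in place of his power series.

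Section 2 turns the problem into a fixed point equation for polynomials. Section 3 treats the linear interaction, and Section 4 the general one. The Appendix contains the concentration estimate.

\subsection{Assumptions}
The following conditions are implied by those of \cite{HT}.
\begin{description}
\item[(V-1)] $V$ is smooth and even.
\item[(V-2)] The zeros of $V'$ are $-a$, $0$ and $a$, where $a>0$ and $V''(a)>0$.
\item[(V-3)] $V'$ has polynomial growth and $V''(x)\to+\infty$ as $|x|\to\infty$.
\item[(F)] $F$ is an even convex polynomial of degree $2n\ge2$. We set $\alpha=F''(0)\ge0$.
\end{description}
Thus $V'<0$ on $(0,a)$, $V'>0$ on $(a,\infty)$, $V(x)\ge x^2-C$, and $F'$ is odd and strictly increasing.

A probability measure $\mu$ with a finite moment of order $2n-1$ is \emph{stationary} if \eqref{sde} has a solution with $u_t=\mu$ for all $t\geq0$. We write $O(\epsilon^\infty)$ for a quantity which is $O(\epsilon^k)$ for every $k$ as $\epsilon\to0$.

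\section{Structure of the stationary measures}
Let $\A$ be the finite-dimensional affine space of real polynomials with the same leading term as $F'$. We write $P\le Q$ if $P(x)\le Q(x)$ for all $x\in\R$. For $P\in\A$, define a probability measure $\mu_P$ and a polynomial $\Phi(P)\in\A$ by
\[
\mu_P(dx)\propto\exp\Big[-\frac2\epsilon\Big(V(x)+\int_0^xP(y)\,dy\Big)\Big]dx,
\qquad \Phi(P)=F'\ast\mu_P .
\]
The function $x\mapsto\int_0^xP$ is bounded below, locally uniformly in $P$. By dominated convergence, all moments of $\mu_P$ are finite and continuous in $P$. Hence $\Phi:\A\to\A$ is continuous.

\begin{lem}\label{lem:fix}
The stationary measures are exactly the measures $\mu_P$ with $\Phi(P)=P$.
\end{lem}
\begin{proof}
We use a textbook fact on ordinary diffusions \cite[Chapter 23]{K}: if $U$ is smooth and $U(x)\ge x^2-C$, then $dX_t=\sqrt\epsilon\,dB_t-U'(X_t)\,dt$ does not explode, and its only invariant probability is proportional to $e^{-2U(x)/\epsilon}dx$. Given $\mu$, put $P=F'\ast\mu\in\A$. Then $\mu$ is stationary if and only if it is invariant for this diffusion with $U'=V'+P$, that is, if and only if $\mu=\mu_P$.
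\end{proof}

The next lemma is Chebyshev's covariance inequality and its consequence for $\Phi$.

\begin{lem}\label{lem:mono}
{\rm(i)} Let $\nu$ and $\mu=r\nu$ be probability measures, and let $f$ be integrable for both. If $(f(x)-f(y))(r(x)-r(y))\ge0$ for all $x,y$, then $\int f\,d\nu\le\int f\,d\mu$.

{\rm(ii)} If $P\le Q$ in $\A$, then $\int f\,d\mu_P\le\int f\,d\mu_Q$ for every nonincreasing $f$ of polynomial growth. In particular $\Phi(P)\le\Phi(Q)$.
\end{lem}
\begin{proof}
For (i), integrate the hypothesis against $\nu\otimes\nu$. For (ii), the density $d\mu_Q/d\mu_P\propto\exp[-\frac2\epsilon\int_0^x(Q-P)]$ is nonincreasing, so (i) applies. The last claim is the case $f(y)=F'(x-y)$.
\end{proof}

\begin{lem}\label{lem:ibp}
Let $X,Y$ be independent, with the same stationary law. For every polynomial $g$,
\begin{equation}\label{ibp}
\E\big[g(X)V'(X)\big]+\frac12\,\E\big[(g(X)-g(Y))F'(X-Y)\big]=\frac\epsilon2\,\E\big[g'(X)\big].
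\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem:fix} the density $u$ of $X$ satisfies $(V'+F'\ast u)u=-\frac\epsilon2u'$. Multiply by $g$ and integrate by parts. Since $F'$ is odd, exchanging $X$ and $Y$ shows that $\E[g(X)F'(X-Y)]$ equals the second term of \eqref{ibp}.
\end{proof}

For $s\in\R$, let $P_s=F'(\cdot-s)$ be the force created by a point mass at $s$, and let $\nu_s=\mu_{P_s}$. The measure $\nu_s$ is proportional to $e^{-2W_s(x)/\epsilon}dx$, where
\[
W_s(x)=V(x)+F(x-s).
\]
For small noise it lives strictly between $s$ and $a$.

\begin{lem}\label{lem:loc}
Let $s>0$, $s\ne a$, and let $I_s$ be the open interval with endpoints $s$ and $a$. There is a compact interval $J_s\subset I_s$ such that $\int_{\R\setminus J_s}|f|\,d\nu_s=O(\epsilon^\infty)$ for every Borel function $f$ of polynomial growth.
\end{lem}
\begin{proof}
For $x<0$ we have $W_s(x)>W_s(-x)$, so $x$ does not minimize $W_s$. At a point $x\ge0$ outside $I_s$, the numbers $V'(x)$ and $F'(x-s)$ are both nonpositive or both nonnegative, and they do not both vanish. Hence $W_s'(x)\neq0$. The compact set of global minimizers of $W_s$ therefore lies in $I_s$. Choose $J_s\subset I_s$ containing it in its interior, and apply Lemma \ref{lem:lap}.
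\end{proof}

\section{The case of a linear interaction}
Assume in this section that $F'(x)=\alpha x$ with $\alpha>0$. Then $\A=\{P_m:m\in\R\}$ and $\Phi(P_m)=P_{\Psi(m)}$, where $\Psi(m)$ is the mean of $\nu_m$. The stationary measures thus correspond to the fixed points of the odd continuous function $\Psi$.

\begin{thm}\label{thm:lin}
For every $\epsilon>0$ there are at most three stationary measures. For $\epsilon$ small enough there are exactly three.
\end{thm}
\begin{proof}
Since $\Psi$ is odd, it suffices to count its positive fixed points.

{\bf Step 1.} {\it There is one if $\epsilon$ is small.} Lemma \ref{lem:loc} gives $\Psi(a/2)>a/2$ and $\Psi(2a)<2a$ for small $\epsilon$. Apply the intermediate value theorem.

{\bf Step 2.} {\it There is at most one.} The density of $\nu_m$ is proportional to $e^{hx}w(x)$, where $h=2\alpha m/\epsilon$ and $w(x)=e^{-(2V(x)+\alpha x^2)/\epsilon}$. If $\Psi(m)=m$, then \eqref{ibp} with $g=1$ reads
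\[
\int_0^\infty V'(x)\sinh(hx)\,w(x)\,dx=0.
\]
Suppose that this holds for two values $0<h_1<h_2$, and put $r(x)=\sinh(h_2x)/\sinh(h_1x)$. Then
\[
\int_0^\infty V'(x)\big(r(x)-r(a)\big)\sinh(h_1x)\,w(x)\,dx=0.
\]
But $r$ is strictly increasing on $(0,\infty)$, because $t\mapsto t\coth t$ is. So the integrand is positive for $x\ne a$, a contradiction.
\end{proof}

\section{The case of a general interaction}
We return to an arbitrary $F$ satisfying (F).

\subsection{Symmetric stationary measures}
\begin{thm}\label{thm:sym}
For every $\epsilon>0$ there is a symmetric stationary measure.
\end{thm}
\begin{proof}
Let $K$ be the set of odd $P\in\A$ which are nonnegative on $[0,\infty)$. It is closed and convex, and contains $F'$. For $P\in K$ the measure $\mu_P$ is symmetric, so
\[
\Phi(P)(x)=\frac12\int\big(F'(y+x)-F'(y-x)\big)\,\mu_P(dy).
\]
This shows that $\Phi(P)\in K$. Let $\gamma$ be the probability measure proportional to $e^{-2V(x)/\epsilon}dx$. The density $d\gamma/d\mu_P\propto\exp[\frac2\epsilon\int_0^xP]$ is a nondecreasing function of $|x|$, so Lemma \ref{lem:mono}(i) gives $\int|x|^k\,d\mu_P\le\int|x|^k\,d\gamma$ for all $k\geq0$. Hence $\Phi(K)$ is bounded. Its closed convex hull is a compact subset of $K$ which $\Phi$ maps into itself, and Brouwer's theorem provides a fixed point.
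\end{proof}

\subsection{Outlying stationary measures}
The two inequalities in Step 1 of Theorem \ref{thm:lin} extend to every degree, as inequalities between polynomials.

\begin{lem}\label{lem:barrier}
For $\epsilon$ small enough, $\Phi(P_{a/2})\le P_{a/2}$ and $\Phi(P_{2a})\ge P_{2a}$.
\end{lem}
\begin{proof}
Let $s\in\{a/2,2a\}$, let $\sigma=\pm1$ be the sign of $a-s$, and set
\[
D(y)=\inf_{x\in\R}\ \frac{\sigma\big(F'(x-s)-F'(x-y)\big)}{1+x^{2n-2}} .
\]
The numerator is a polynomial in $(x,y)$ of degree at most $2n-2$ in $x$. So $D$ is finite and has polynomial growth. It is monotone because $F'$ is. For $y\in I_s$ the numerator is positive for all $x$ and has degree exactly $2n-2$ in $x$, so $D(y)>0$. Thus $\min_{J_s}D>0$, and Lemma \ref{lem:loc} gives $\int D\,d\nu_s>0$ for small $\epsilon$. Then, for all $x$,
\[
\sigma\big(P_s(x)-\Phi(P_s)(x)\big)\ge(1+x^{2n-2})\int D\,d\nu_s>0. \qedhere
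\]
\end{proof}

\begin{thm}\label{thm:out}
For $\epsilon$ small enough there are two asymmetric stationary measures $u_\epsilon^+$ and $u_\epsilon^-$, mirror images of each other. For every $f\in\mathcal C^3(\R)$ of polynomial growth,
\begin{equation}\label{exp}
\int f\,du_\epsilon^+=f(a)+\frac{V''(a)f''(a)-V^{(3)}(a)f'(a)}{4V''(a)\,(\alpha+V''(a))}\,\epsilon+O(\epsilon^{3/2}).
\end{equation}
In particular \eqref{sde} has at least three stationary measures.
\end{thm}
\begin{proof}
{\bf Step 1.} {\it Construction.} We have $P_{2a}\le P_{a/2}$. By Lemmas \ref{lem:mono}(ii) and \ref{lem:barrier}, the iterates $\Phi^j(P_{a/2})$ form a nonincreasing sequence bounded below by $P_{2a}$. They converge pointwise, hence in the finite-dimensional space $\A$, to a fixed point $Q\le P_{a/2}$ of $\Phi$. The measure $u_\epsilon^+=\mu_Q$ is stationary. So is its mirror image $u_\epsilon^-$, since $V$ and $F$ are even.

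Let $X,Y$ be independent with law $u_\epsilon^+$, and put $Z=X-a$. For $N\geq0$ the function $|x-a|^N\mathbf 1_{\{x<a/2\}}$ is nonincreasing. Lemmas \ref{lem:mono}(ii) and \ref{lem:loc} therefore give
\begin{equation}\label{tail}
\E\big[|Z|^N\mathbf 1_{\{X<a/2\}}\big]\le\int_{x<a/2}|x-a|^N\,\nu_{a/2}(dx)=O(\epsilon^\infty).
\end{equation}

{\bf Step 2.} {\it $\E|Z|^k=O(\epsilon^{k/2})$ for every integer $k\geq1$.} By (V-2) and (V-3), the continuous function $V'(x)/(x-a)$ is bounded below on $[a/2,\infty)$ by some $\kappa>0$. As $V'$ has polynomial growth, there are $C$ and $N$, depending on $k$, such that for all $x\in\R$
\[
(x-a)^{2k-1}V'(x)\ge\kappa(x-a)^{2k}-C|x-a|^N\mathbf 1_{\{x<a/2\}}.
\]
Take $g(x)=(x-a)^{2k-1}$ in \eqref{ibp}. The term containing $F'$ is nonnegative because $g$ is increasing. With \eqref{tail} we get
\[
\kappa\,\E Z^{2k}\le\frac{(2k-1)\epsilon}{2}\,\E Z^{2k-2}+O(\epsilon^\infty).
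\]
By induction $\E Z^{2k}=O(\epsilon^k)$, and the claim follows from $\E|Z|^k\le(\E Z^{2k})^{1/2}$.

{\bf Step 3.} {\it Expansion.} For $f$ as in the statement, the second-order Taylor polynomial at $a$ differs from $f(a+z)$ by at most $C(|z|^3+|z|^N)$ for some $C$ and $N\ge3$. By Step 2,
\begin{equation}\label{taylor}
\E f(X)=f(a)+f'(a)\,\E Z+\tfrac12f''(a)\,\E Z^2+O(\epsilon^{3/2}).
\end{equation}
Apply \eqref{ibp} with $g=1$ and with $g(x)=x-a$. Expand the terms containing $V'$ by \eqref{taylor}, and note that $tF'(t)-\alpha t^2$ is a polynomial divisible by $t^4$. This yields
\begin{align*}
V''(a)\,\E Z+\tfrac12V^{(3)}(a)\,\E Z^2&=O(\epsilon^{3/2}),\\
V''(a)\,\E Z^2+\alpha\big(\E Z^2-(\E Z)^2\big)&=\tfrac\epsilon2+O(\epsilon^{3/2}).
\end{align*}
The first line shows that $\E Z=O(\epsilon)$, so $(\E Z)^2$ can be dropped from the second. Hence
\[
\E Z^2=\frac{\epsilon}{2(\alpha+V''(a))}+O(\epsilon^{3/2}),\qquad
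\E Z=-\frac{V^{(3)}(a)}{2V''(a)}\,\E Z^2+O(\epsilon^{3/2}),
\]
and \eqref{taylor} becomes \eqref{exp}. The means of $u_\epsilon^\pm$ tend to $\pm a$. For small $\epsilon$ these two measures are therefore distinct from each other and from the measure of Theorem \ref{thm:sym}.
\end{proof}

\begin{rem}
Taking $f(x)=x^k$ gives, for every $k\ge1$,
\begin{gather*}
\int x^k\,u_\epsilon^\pm(dx)=(\pm1)^k\big(a^k-\tau_k^0\,\epsilon\big)+O(\epsilon^{3/2}),\\
\tau_k^0=ka^{k-1}\,\frac{aV^{(3)}(a)-(k-1)V''(a)}{4aV''(a)(\alpha+V''(a))}.
\end{gather*}
So the $k$-th moment is within $\rho\,\eta_\epsilon$ of $(\pm a)^k$ for small $\epsilon$, whenever $\rho>0$ and $\epsilon/\eta_\epsilon\to0$. This is the conclusion of \cite[Theorem 4.6]{HT}. We also recover the expansions of \cite[Proposition 3.1 and Theorem 4.8]{HT}. (The error is written there as $\delta|\tau_k^0|\epsilon$ with $\delta>0$ arbitrary. If $\tau_k^0=0$ this has to be read as $o(\epsilon)$, which is what is proved there.) Theorems \ref{thm:lin} and \ref{thm:sym} contain Theorems 3.2 and 4.5 of \cite{HT}. All the measures constructed here have moments of every order, so they meet the moment condition imposed in that paper.
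\end{rem}

\appendix
\section{Appendix}
\begin{lem}\label{lem:lap}
Let $W$ be continuous with $W(x)\ge x^2-C$, and let $J$ be a compact interval whose interior contains all global minimizers of $W$. For every Borel function $f$ of polynomial growth,
\[
\int_{\R\setminus J}|f|\,e^{-2W/\epsilon}\,dx\ \Big/\int_\R e^{-2W/\epsilon}\,dx=O(\epsilon^\infty).
\]
\end{lem}
\begin{proof}
We may assume that $\min W=0$. There is $\eta>0$ such that $W\ge2\eta$ outside $J$, and $W\le\eta$ on some interval of length $\ell>0$. For $\epsilon\le1$ the numerator is at most $e^{-4\eta(1/\epsilon-1)}\int|f|e^{-2W}dx$, while the denominator is at least $\ell e^{-2\eta/\epsilon}$.
\end{proof}

\end{document}
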